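\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathrm E}
\newcommand{\Prob}{\mathrm P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{On spherical Ehrhard--Borell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Gaussian Brunn--Minkowski inequality of Ehrhard and Borell is the limit of an inequality on the sphere. For Borel sets whose measures stay away from $0$ and $1$, concentric caps minimize the spherical measure of a Minkowski combination up to an error exponentially small in the dimension, in the whole interior of Borell's range of coefficients. We also characterize the coefficients for which caps are exactly extremal in high dimension. In particular, a subset of a high-dimensional sphere which has measure at least $1/2$ and contains no three points adding up to zero is a hemisphere, up to a null set.
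\end{abstract}

\noindent{\em 2020 Mathematics Subject Classification}: 60E15, 52A40, 60G44, 05D10.

\noindent{\em Keywords}: Brunn--Minkowski, Ehrhard inequality, sphere, heat semigroup, forbidden configurations.

\section{Introduction}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, and let $\Phi$ and $\varphi$ be the distribution function and the density of $\gamma_1$. Ehrhard \cite{Eh} found that half-spaces minimize the Gaussian measure of a convex combination of convex sets. The convexity assumption was weakened by Lata\l a \cite{La} and removed by Borell \cite{Bo1}, who then determined all the admissible coefficients.

\begin{theorem*}[Borell \cite{Bo2}]
Let $\alpha_1,\dots,\alpha_m>0$ and $\alpha_0=1$. The inequality
\[
\Phi^{-1}\circ\gamma_n\Big(\sum_{i=1}^m\alpha_iA_i\Big)\ge\sum_{i=1}^m\alpha_i\,\Phi^{-1}\circ\gamma_n(A_i)
\]
is true for all Borel sets if and only if none of $\alpha_0,\dots,\alpha_m$ exceeds the sum of the others.
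\end{theorem*}

Barthe and Huet \cite{BH} gave a direct semigroup proof, in which the condition means that there are unit vectors $u_0,\dots,u_m$ with $\sum\alpha_iu_i=0$. They also looked for other inequalities within reach of their argument, and all the Gaussian examples they found reduced to Borell's theorem.

Their form of the condition says that the equation $\sum\alpha_ix_i=0$ can be solved \emph{on the sphere}. The Gaussian isoperimetric inequality is the limit of L\'evy's theorem on the sphere, so one may ask whether the stronger inequality of Ehrhard and Borell has a spherical origin too. The usual tool, two-point symmetrization \cite{BT}, does not respect a linear relation between three points. This paper answers the question in high dimension.

Let $\sigma$ be the uniform probability measure on $\Sp^{n-1}$. For $E\subset\R^n$ we write $\sigma(E)$ for $\sigma(E\cap\Sp^{n-1})$. Caps and their measures are denoted by
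\[
C(e,t)=\{x\in\Sp^{n-1};\ \sqrt n\,\ps xe<t\},\qquad \Phi_n(t)=\sigma(C(e,t)),
\]
where $e$ is a unit vector. Caps with the same $e$ are called concentric. We study the inequality
\begin{equation}\label{main}
\Phi_n^{-1}\circ\sigma\Big(\sum_{i=1}^m\alpha_iA_i\Big)\ge\sum_{i=1}^m\alpha_i\,\Phi_n^{-1}\circ\sigma(A_i)-\eps_n .
\end{equation}
We say that it \emph{holds in high dimension with error $\eps_n$} if, for every $\delta>0$, there is $n_0$ such that \eqref{main} is true for all $n\ge n_0$ and all Borel sets $A_i\subset\Sp^{n-1}$ with $\delta\le\sigma(A_i)\le1-\delta$. The sum-set is analytic, hence measurable. A combination of concentric caps $C(e,t_i)$ meets the sphere inside $C(e,\sum\alpha_it_i)$, so \eqref{main} with error $0$ says that concentric caps are extremal.

\begin{theorem}\label{th:main}
Let $m\ge2$, $\alpha_1,\dots,\alpha_m>0$ and $\alpha_0=1$. All indices below range over $\{0,\dots,m\}$.
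\begin{enumerate}
\item Inequality \eqref{main} holds in high dimension with error $e^{-cn}$, for some $c=c(\alpha)>0$, if and only if
\begin{equation}\label{P}
\forall j,\qquad\alpha_j<\sum_{l\ne j}\alpha_l .
\end{equation}
\item It holds in high dimension with error $0$ if and only if
\begin{equation}\label{A}
\forall i\ne j,\qquad\alpha_j^2<\alpha_i^2+\Big(\sum_{l\ne i,j}\alpha_l\Big)^2 .
\end{equation}
In that case, for $n\ge n_0(\alpha,\delta)$, equality occurs only if the $A_i$ are concentric caps up to null sets.
\end{enumerate}
\end{theorem}

\begin{remark}
For $m=2$, \eqref{P} says that $1,\alpha_1,\alpha_2$ are the sides of a non-degenerate triangle, and \eqref{A} says that this triangle is acute. The second threshold is invisible in Gauss space. The plain sum $A_1+\dots+A_m$ always satisfies \eqref{A}.
\end{remark}

We can even prescribe all the angles between the points which are added.

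\begin{theorem}\label{th:rigid}
Let $m\ge2$, and let $u_0,\dots,u_m$ be unit vectors spanning a space of dimension $m$, with $\sum\alpha_iu_i=0$ and all $\alpha_i>0$. There is $c>0$ such that the following holds for every $\delta>0$ and all large $n$. If Borel sets $A_0,\dots,A_m\subset\Sp^{n-1}$ have measures in $[\delta,1-\delta]$ and
\[
\sum_{i=0}^m\alpha_i\,\Phi_n^{-1}\circ\sigma(A_i)>e^{-cn},
\]
then there are $x_i\in A_i$ with $\ps{x_i}{x_j}=\ps{u_i}{u_j}$ for all $i,j$. If $\ps{u_i}{u_j}<0$ for all $i\ne j$, then $e^{-cn}$ can be replaced by $0$, which is optimal.
\end{theorem}

\begin{corollary}\label{cor:simplex}
Let $m\ge2$ and $n\ge n_0(m)$. A Borel set $A\subset\Sp^{n-1}$ with $\sigma(A)\ge1/2$ contains the vertices of a regular $m$-simplex centered at the origin, unless it is a hemisphere up to a null set.
\end{corollary}

The closest non-Gaussian inequalities of Ehrhard type that we know concern convex combinations of convex sets, for the Cauchy measure \cite{HTW} and for some radial densities \cite{BMZ}. Theorem~\ref{th:rigid} complements the Ramsey theorems for simplices \cite{FR,MR}: it treats simplices inscribed in a great sphere and containing its center, for which the density threshold is positive. The case $m=2$ of the corollary is the problem of sets without solutions to $x+y+z=0$. We recall it as a question of Bukh, with conjectured answer $1/2+o(1)$, but have no reference at hand. That asymptotic value may be known, and our claim concerns the exact value and the extremal sets.

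The proof starts from the semigroup computation of \cite{Bo1,BH}. On the sphere this computation has an error term which is small only on average, so the pointwise maximum principle fails. We use an averaged form instead, an idea due in Gauss space to Neeman and Paouris \cite{NP}; see also van Handel's stochastic proof \cite{vH}. Our treatment of near equality is modelled on the strong maximum principle used by Shenfeld and van Handel \cite{SvH}, and it relies on the stability theorem of Mossel and Neeman \cite{MN}. The comparison of spherical means with the Gaussian noise operator is in the spirit of Klartag and Regev \cite{KR}.

Section~2 proves the inequality in the limit $n\to\infty$, with its equality cases. Section~3 applies that result twice, first on the whole sphere and then in a thin layer around the boundary of a cap, and so removes the error. Section~4 contains consequences and the limits of the method.

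We use the following conventions.
\begin{itemize}
\item From now on $m\ge2$, the numbers $\alpha_0,\dots,\alpha_m$ are positive, and indices run from $0$ to $m$. We set $H=\{y\in\R^{m+1};\ \sum\alpha_iy_i=0\}$.
\item A \emph{configuration} is the Gram matrix $\Gamma$ of unit vectors with $\sum\alpha_iu_i=0$. It is \emph{non-degenerate} if $\ker\Gamma=\R\alpha$. Then its range is $H$, $|\Gamma_{ij}|<1$ for $i\neq j$, and \eqref{P} holds.
\item Given any Gram matrix $\Gamma$, subsets $A_0,\dots,A_m$ of a sphere are \emph{$\Gamma$-free} if no $(x_i)\in\prod A_i$ has Gram matrix $\Gamma$.
\item $\Lambda_\rho(x,y)=\Prob(Z\le x,\,Z'\le y)$, where $Z,Z'$ are standard Gaussian variables with correlation $\rho$.
\item $\varphi_n=\Phi_n'$. It is proportional to $(1-s^2/n)_+^{(n-3)/2}$ and tends to $\varphi$ locally uniformly.
\end{itemize}

\section{Martingale and semigroup approach}

\subsection{Preliminaries}

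We first translate the two conditions on $\alpha$ into statements about vectors. We use the elementary fact that segments can be arranged in a closed polygon when none is longer than the sum of the others (see \cite[Lemma 3]{BH}).

\begin{lemma}\label{lem:config}
If \eqref{P} holds, there is a non-degenerate configuration. If \eqref{A} holds, then so does \eqref{P}, and for each $i$ there is a configuration $\Gamma^{(i)}$ such that
\begin{equation}\label{negative}
-1<\Gamma^{(i)}_{ij}<0\qquad\text{for all }j\ne i .
\end{equation}
\end{lemma}

\begin{proof}
Let $z_0,\dots,z_m$ be the unit vertices of a regular simplex centered at $0$. Under \eqref{P} and for small $\eps>0$, there are vectors $b_i$ of lengths $(\alpha_i^2-\eps^2)^{1/2}$ with sum zero. The unit vectors $u_i=(b_i,\eps z_i)/\alpha_i$ give a non-degenerate configuration.

Clearly \eqref{A} implies \eqref{P}. Fix $i$, let $\alpha_j$ be the largest of the other coefficients, and put $\Sigma=\sum_{l\ne i,j}\alpha_l$. If $\alpha_j\le\Sigma$, take unit vectors $w_l$ ($l\ne i$) orthogonal to a unit vector $u_i$, with $\sum_{l\ne i}\alpha_lw_l=0$. Then set $u_l=-\lambda u_i+\sqrt{1-\lambda^2}\,w_l$, where $\lambda=\alpha_i/(\alpha_j+\Sigma)<1$.

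If $\alpha_j>\Sigma$, then $\alpha_i,\alpha_j,\Sigma$ are the sides of a non-degenerate triangle, say $\alpha_iu_i+\alpha_ju_j+\Sigma u=0$ with unit vectors. Put $u_l=u$ for $l\ne i,j$. The products $\ps{u_i}{u_j}$ and $\ps{u_i}u$ have the signs of $\Sigma^2-\alpha_i^2-\alpha_j^2$ and $\alpha_j^2-\alpha_i^2-\Sigma^2$, which are both negative.
\end{proof}

On $L^2(\Sp^{d-1})$, let $T_\rho f(x)$ be the mean of $f$ over $\{y;\ \ps xy=\rho\}$. Define $U_\rho$ by
\[
\ps f{U_\rho h}=\E\,f(Z/|Z|)\,h(Z'/|Z'|),
\]
where $Z,Z'$ are standard Gaussian vectors of $\R^d$ with correlation $\rho$.

\begin{lemma}\label{lem:means}
Let $r<1$. There is a non-decreasing function $\Omega$, depending only on $r$ and $m$, with $\Omega(0+)=0$ and the following properties.
\begin{enumerate}
\item If $|\rho|,|\rho'|\le r$, then $\|T_{\rho'}-U_\rho\|\le\Omega(|\rho-\rho'|+1/d)$.
\item Fix $i$ and unit vectors with $|\ps{u_i}{u_j}|\le r$ for $j\ne i$. Let $x_j=gu_j$, where $g$ is a uniform random rotation. Assume that sets $E$ and $B_j$ $(j\ne i)$ satisfy
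\[
\Prob(x_j\in B_j\text{ for some }j\ne i\mid x_i=x)\ge1/2\qquad\text{for all }x\in E .
\]
Then $\sigma(E)\le\Omega(\beta+1/d)\,\beta$, where $\beta=\sum_{j\ne i}\sigma(B_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the formulas of Funk--Hecke and Laplace \cite{Mu}, $T_\rho$ acts on spherical harmonics of degree $\ell$ as multiplication by $\E z^\ell$. Here $z=\rho+\mathrm i\sqrt{1-\rho^2}\,\zeta$, and $\zeta$ is a coordinate of a uniform point of $\Sp^{d-2}$. Let $|\rho|\le(1+r)/2$. When $|\zeta|\le1/2$, $|z|$ is bounded away from $1$, so $|z^\ell-\rho^\ell|\le C_r|\zeta|$ for all $\ell$. This bound is trivial when $|\zeta|>1/2$. Hence
\[
\|T_\rho-T_{\rho'}\|\le C_r\big(|\rho-\rho'|+d^{-1/2}\big)\qquad\text{for }|\rho|,|\rho'|\le(1+r)/2 .
\]
Now $U_\rho=\E\,T_{\hat\rho}$, where $\hat\rho$ is the cosine of the angle between $Z$ and $Z'$. As $d\to\infty$, $\hat\rho-\rho\to0$ in probability, uniformly in $\rho$. The operators are contractions, so the first claim follows.

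Nelson's inequality \cite{Ne} gives $\|U_\rho h\|_2\le\|h\|_{1+\rho^2}$. Therefore, for $|\rho|\le r$,
\[
\|T_\rho\one_B\|_2\le\sigma(B)^{1/(1+r^2)}+\Omega(1/d)\,\sigma(B)^{1/2}.
\]
In the second claim $\sum_{j\ne i}T_{\ps{u_i}{u_j}}\one_{B_j}\ge1/2$ on $E$. So $\sigma(E)\le4m\sum_{j\ne i}\|T_{\ps{u_i}{u_j}}\one_{B_j}\|_2^2$, and it suffices to enlarge $\Omega$.
\end{proof}

We also need the following qualitative form of the dimension-free stability estimate in \cite{MN}.

\begin{theorem*}[Mossel--Neeman]
Let $0<\rho<1$ and $t,t'\in\R$. Let $B_k,B_k'\subset\R^{d_k}$ be Borel sets whose Gaussian measures tend to $\Phi(t)$ and $\Phi(t')$. Assume that $\Prob(Z\in B_k,\,Z'\in B_k')\to\Lambda_\rho(t,t')$, where $Z,Z'$ are standard Gaussian vectors with correlation $\rho$. Then there are unit vectors $v_k$ such that the Gaussian measures of $B_k\triangle\{\ps{v_k}\cdot<t\}$ and of $B_k'\triangle\{\ps{v_k}\cdot<t'\}$ tend to $0$.
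\end{theorem*}

The same statement holds for $-1<\rho<0$. To see this, apply it to $(Z,-Z')$ and to the complement of $-B'_k$.

\subsection{An averaged maximum principle}

In the next lemma, the term $\Gamma_{ij}\ps{v_i}{v_j}$ is the one produced by the Gaussian heat flow. The term $r_{ij}$ will account for the curvature of the sphere.

\begin{lemma}\label{lem:mart}
Let $\Gamma$ be a non-degenerate configuration. For each $k$, let $M=M^k$ be a continuous martingale on the time interval $[0,1]$, with values in $[0,1]^{m+1}$ and with $M(1)\in\{0,1\}^{m+1}$. Assume that $M^k(0)$ is deterministic and tends to $(\Phi(z_i))_i$ for some $z\in\R^{m+1}$. Assume also that
\[
d\langle M_i,M_j\rangle=\big(\Gamma_{ij}\ps{v_i}{v_j}+r_{ij}\big)\,dt
\]
for predictable processes $v_i$ with values in a Euclidean space, and that
\[
\theta_k:=\Prob\big(M(1)=(1,\dots,1)\big)+\E\int_0^1\sum_{i,j}|r_{ij}|\,dt\longrightarrow0 .
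\]
Then $\sum\alpha_iz_i\le0$. If equality holds, then $\E[M_i(1)M_j(1)]\to\Lambda_{\Gamma_{ij}}(z_i,z_j)$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Put $F_i=\Phi^{-1}(M_i)$ and $w_i=v_i/\varphi(F_i)$. As long as $F$ stays in a cube $[-R,R]^{m+1}$, It\^o's formula shows that for a $C^2$ function $\Psi$ the drift of $\Psi(F)$ is $\frac12\mathcal A\Psi+O(\sum|r_{ij}|)$, where
\[
\mathcal A\Psi=\sum_{i,j}\Gamma_{ij}\ps{w_i}{w_j}\,\partial_{ij}\Psi+\sum_iF_i|w_i|^2\,\partial_i\Psi .
\]
The implied constant depends only on $\Psi$ and $R$. Set
\[
S=\sum\alpha_iF_i,\qquad p=|w_0|,\qquad Q=\sum_{i,j}\alpha_i\alpha_j\Gamma_{ij}\ps{w_i}{w_j}.
\]
The positive semi-definite matrix $(\alpha_i\alpha_j\Gamma_{ij})$ has kernel $\R(1,\dots,1)$. Thus
\begin{equation}\label{Q}
\sum_i|w_i-w_0|^2\le CQ .
\end{equation}
It follows that, for a function $\psi$ of one variable,
\begin{equation}\label{gen}
\mathcal A\,\psi(S)=\psi''(S)\,Q+\psi'(S)\,(Sp^2+\mathcal E),\qquad|\mathcal E|\le\kappa\big(p\sqrt Q+Q\big),
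\end{equation}
where $\mathcal E=\sum\alpha_iF_i(|w_i|^2-p^2)$ and $\kappa\ge1$ depends only on $\Gamma$, $\alpha$ and $R$.

\medskip\noindent{\em The inequality.}
Take $\psi(S)=S_+^q$. For $S>0$ we have $\kappa p\sqrt Q\le Sp^2+\kappa^2Q/S$ and $\kappa Q\le\kappa R(\sum\alpha_i)Q/S$. So \eqref{gen} gives $\mathcal A\,\psi(S)\ge0$ on the cube, provided $q$ is large enough in terms of $R$.

Let $b>0$ and $b'=b\sum\alpha_i/\min\alpha_i$. We apply this to the martingale
\[
\tilde M_i=\Phi(-b')+\big(\Phi(b)-\Phi(-b')\big)M_i ,
\]
whose brackets have the same form, and for which $\tilde F$ never leaves $[-b',b']^{m+1}$. By the choice of $b'$, we have $\tilde S(1)\le0$ unless $M(1)=(1,\dots,1)$. Hence, for every stopping time $\tau$,
\begin{equation}\label{Splus}
\E\,\tilde S(\tau)_+^q\le\E\,\tilde S(1)_+^q+C_b\theta_k\le C_b'\theta_k .
\end{equation}
Take $\tau=0$, let $k\to\infty$ and then $b\to\infty$. This gives $\sum\alpha_iz_i\le0$.

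\medskip\noindent{\em The case of equality.}
Assume that $S(0)\to0$. By symmetry it is enough to treat the pairs $(0,j)$. Fix $R>R_0>1+\max|z_i|$, and let $\kappa$ correspond to $R$. Put $y_0=1/(16\kappa)$ and $V(t)=\int_0^tp^2$. For $0<\xi<y_0$, let $\tau$ be the first time at which one of the following occurs:
\[
|F_0|=R_0,\qquad\max_i|F_i|=R,\qquad V=R,\qquad S=\xi,\qquad S=-y_0 .
\]
We have $\tau<1$, because $M_0(1)\in\{0,1\}$. We show that the last four events are unlikely.

For large $b$, $|\tilde S-S|\le\xi/2$ whenever $F\in[-R,R]^{m+1}$. So \eqref{Splus} gives $\Prob(S(\tau)=\xi)\to0$ for each fixed $\xi$.

Before time $\tau$, the process $Y=2\xi-S$ lies in $[\xi,3y_0]$ and $-S\le Y$. By \eqref{gen},
\[
\mathcal A\sqrt Y\le-\frac Q{4Y^{3/2}}+\frac{\sqrt Y\,p^2}2+\frac{\kappa(p\sqrt Q+Q)}{2\sqrt Y}\le-\frac Q8+3\kappa^2\sqrt Y\,p^2 .
\]
Here we used $\frac{\kappa Q}{2\sqrt Y}\le\frac{3Q}{32Y^{3/2}}$ and $\frac{\kappa p\sqrt Q}{2\sqrt Y}\le\frac Q{32Y^{3/2}}+2\kappa^2\sqrt Yp^2$. It\^o's formula for $e^{-2\kappa^2V}\sqrt Y$ now yields
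\[
e^{-2\kappa^2R}\;\E\Big[\sqrt{Y(\tau)}+\frac1{16}\int_0^\tau Q\,dt\Big]\le\sqrt{Y(0)}+C_{R,\xi}\theta_k ,
\]
and the right-hand side tends to $\sqrt{2\xi}$. We may therefore let $\xi=\xi_k$ tend to $0$ so slowly that
\begin{equation}\label{Qsmall}
\E\int_0^\tau Q\,dt\to0,\qquad\Prob\big(S(\tau)\in\{\xi,-y_0\}\big)\to0 .
\end{equation}

Next, $\varphi(R_0)^2\,\E V(\tau)\le\E\int_0^1|v_0|^2\le1+\theta_k$. So $\E V(\tau)\le C(R_0)$, a constant independent of $R$. Moreover $\mathcal A\log(1+F_i^2)\le4|w_i|^2\le C(p^2+Q)$ by \eqref{Q}. Hence $\E\log(1+F_i(\tau)^2)\le C(R_0)+o(1)$. Markov's inequality and \eqref{Qsmall} give
\begin{equation}\label{exit}
\limsup_k\,\Prob(|F_0(\tau)|<R_0)\le C(R_0)/\log R .
\end{equation}

Let $\rho=\Gamma_{0j}$ and $\Lambda=\Lambda_\rho$. We have $\partial_{xx}\Lambda+x\,\partial_x\Lambda=-\rho\,\partial_{xy}\Lambda$, and likewise in $y$. Thus
\[
\mathcal A\,\Lambda(F_0,F_j)=-\rho\,\partial_{xy}\Lambda(F_0,F_j)\,|w_0-w_j|^2 .
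\]
By \eqref{Q} and \eqref{Qsmall}, $\E\,\Lambda(F_0(\tau),F_j(\tau))\to\Lambda(z_0,z_j)$.

Finally, $\Lambda(F_0(\tau),F_j(\tau))$ and $\E[M_0(1)M_j(1)\mid\mathcal F_\tau]$ are both the probability of an intersection of two events with probabilities $M_0(\tau)$ and $M_j(\tau)$. They therefore differ by at most $\min(M_0(\tau),1-M_0(\tau))=\Phi(-|F_0(\tau)|)$. With \eqref{exit} we obtain
\[
\limsup_k\big|\E[M_0(1)M_j(1)]-\Lambda(z_0,z_j)\big|\le\Phi(-R_0)+C(R_0)/\log R .
\]
Let $R\to\infty$ and then $R_0\to\infty$.
\end{proof}

\subsection{The inequality in the limit}

We work on cylinders $\R\times\Sp^{d-1}$ with the measure $\gamma_1\otimes\sigma$. The extra variable will later describe a magnified neighborhood of the boundary of a cap. The slice of a set $E$ at $\eta\in\R$ is $E(\eta)=\{\omega;\ (\eta,\omega)\in E\}$.

\begin{proposition}\label{prop:limit}
Let $\Gamma$ be a non-degenerate configuration and let $d_k\to\infty$. Let $E_i^k\subset\R\times\Sp^{d_k-1}$ be Borel sets whose measures tend to $\Phi(z_i)\in(0,1)$. For $\eta\in H$, let $\Gamma^k(\eta)$ be Gram matrices of $m+1$ unit vectors, measurable in $\eta$. Assume that, for every $\eta\in H$, $\Gamma^k(\eta)\to\Gamma$ and the slices $E_i^k(\eta_i)$ are $\Gamma^k(\eta)$-free for all large $k$.

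Then $\sum\alpha_iz_i\le0$. If equality holds, there are unit vectors $(b_k,v_k)\in\R\times\R^{d_k}$ such that, for every $i$,
\[
\gamma_1\otimes\sigma\Big(E_i^k\,\triangle\,\big\{(\eta,\omega);\ b_k\eta+\sqrt{d_k}\,\ps{v_k}\omega<z_i\big\}\Big)\to0 .
\]
\end{proposition}

\begin{proof}
We drop the index $k$ from the sets and the dimension. Let $(W_t)_{0\le t\le1}$ be a Brownian motion in $H$ with covariance $\Gamma$, and put $\eta=W_1$. Let $u_i(\eta)\in\R^d$ be the columns of $\Gamma^k(\eta)^{1/2}$, completed by zeros. Let $(g_t)_{t\le0}$ be an independent stationary Brownian motion on $SO(d)$. Its generator is half the sum of the squares of the infinitesimal rotations of the coordinate planes. Given $\eta$, each $x_i(t)=g_tu_i(\eta)$ is a Brownian motion on the sphere. Denote its semigroup by $(P_t)$.

Let $M_i$ be the conditional probability that $x_i(0)\in E_i(\eta_i)$, when we reveal first $W$ and then $g$. During the first stage, $M_i$ is the Euclidean heat extension of $s\mapsto\sigma(E_i(s))$, evaluated along the $i$-th coordinate of $W$. The brackets then have the form required in Lemma~\ref{lem:mart}, with $r_{ij}=0$. During the second stage,
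\[
M_i(t)=P_{-t}\one_{E_i(\eta_i)}(x_i(t)),
\]
which tends to $\sigma(E_i(\eta_i))$ as $t\to-\infty$. After a deterministic change of time, the two stages form a continuous martingale on $[0,1]$.

In the second stage, let $v_i$ be the spherical gradient of $P_{-t}\one_{E_i(\eta_i)}$ at $x_i$. Summing over the coordinate planes,
\[
\frac{d\langle M_i,M_j\rangle}{dt}=\ps{x_i\wedge v_i}{x_j\wedge v_j}=\Gamma^k_{ij}(\eta)\ps{v_i}{v_j}-\ps{x_i}{v_j}\ps{x_j}{v_i}.
\]
In particular $\E[\int|v_i|^2dt\mid\eta]\le1$. Given $\eta$ and $x_i(t)$, the vector $v_i\perp x_i$ is determined, and the component of $x_j(t)$ orthogonal to $x_i$ is rotation invariant in $x_i^\perp$. Hence $\E\ps{x_j}{v_i}^2\le\E|v_i|^2/(d-1)$. By Cauchy--Schwarz,
\[
\E\int|r_{ij}|\,dt\le\E\,|\Gamma^k_{ij}(\eta)-\Gamma_{ij}|+\frac1{d-1}\longrightarrow0 .
\]
By freeness and dominated convergence, the probability that all the $M_i$ end at $1$ also tends to $0$. Lemma~\ref{lem:mart} gives $\sum\alpha_iz_i\le0$.

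Suppose that equality holds. Lemma~\ref{lem:mart} then gives, for $i\neq j$,
\[
\E\,\big\langle\one_{E_i(\eta_i)},\,T_{\Gamma^k_{ij}(\eta)}\one_{E_j(\eta_j)}\big\rangle\to\Lambda_{\Gamma_{ij}}(z_i,z_j).
\]
By Lemma~\ref{lem:means} we may replace the operator by $U_{\Gamma_{ij}}$. The left-hand side becomes the probability that two standard Gaussian vectors of $\R\times\R^d$, with correlation $\Gamma_{ij}$, fall in $\hat E_i$ and $\hat E_j$ respectively, where $\hat E=\{(s,x);\ (s,x/|x|)\in E\}$. If $\Gamma_{ij}\ne0$, the Mossel--Neeman theorem shows that $\hat E_i$ and $\hat E_j$ are close to half-spaces with a common normal.

The graph of the non-zero entries of $\Gamma$ is connected, since the restriction of $\alpha$ to any component belongs to $\ker\Gamma=\R\alpha$. Also, two half-spaces of measure $\Phi(z_i)$ which are close in measure have close normals. So a single normal $(b_k,v_k)$ serves for all $i$. The statement follows, since $|x|/\sqrt d\to1$ in Gaussian probability.
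\end{proof}

\section{Back to a fixed dimension}

All the positive statements of the introduction come from the following estimate.

\begin{theorem}\label{th:tech}
Let $\Gamma$ be a non-degenerate configuration. There is $c>0$ such that, for every $T>0$, there are $K$ and $n_0$ with the following property. If $n\ge n_0$, if $t\in H$ satisfies $\max|t_i|\le T$, and if $A_0,\dots,A_m\subset\Sp^{n-1}$ are $\Gamma$-free Borel sets, then
\begin{equation}\label{tech}
\min_e\sum_i\sigma\big(A_i\triangle C(e,t_i)\big)\le K\sum_i\big(\Phi_n(t_i)-\sigma(A_i)\big)_++e^{-cn}.
\end{equation}
If the sets are also free of given configurations $\Gamma^{(0)},\dots,\Gamma^{(m)}$ satisfying \eqref{negative}, then the term $e^{-cn}$ can be omitted, with $K$ and $n_0$ depending on these as well.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:tech}}

Given an axis $e$, write the points of the sphere as
\[
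x=\frac s{\sqrt n}\,e+\sqrt{1-s^2/n}\;\omega,\qquad\omega\in\Sp^{n-2}\subset e^\perp .
\]
In these coordinates $\sigma$ is the product of $\varphi_n(s)\,ds$ and of the uniform measure $\sigma'$ on $\Sp^{n-2}$. Let $A(s)\subset\Sp^{n-2}$ be the slice of $A$ at height $s$, taken to be empty if $|s|\ge\sqrt n$.

Since $H$ is the range of $\Gamma$, there are $c_0>0$ and $r<1$ with the following property. For $s\in H$ with $\max|s_i|\le c_0\sqrt n$, the matrix
\[
(\Gamma_s)_{ij}=\frac{\Gamma_{ij}-s_is_j/n}{\sqrt{(1-s_i^2/n)(1-s_j^2/n)}}
\]
is positive semi-definite, and its off-diagonal entries lie in $[-r,r]$. The slices $A_i(s_i)$ of $\Gamma$-free sets are $\Gamma_s$-free. We take $c=c_0^2/16$.

Suppose that one of the two statements fails. Then there are counterexamples with $K=k$ and $n=n_k\to\infty$. We usually omit the index $k$, and we pass to subsequences freely. In particular we assume that $t\to t^\infty\in H$. Let $e$ attain the minimum in \eqref{tech}, call this minimum $\eps$, and put $C_i=C(e,t_i)$. Then
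\begin{equation}\label{contra}
\eps>0,\qquad\sigma(A_i)\ge\sigma(C_i)-o(\eps),
\end{equation}
and for the first statement also $\eps>e^{-cn}$. We shall find an axis which does better than $e$.

\medskip\noindent{\em a- The sets are close to caps.}
By \eqref{contra}, $\sigma(A_i)\to a_i\ge\Phi(t_i^\infty)$. We use Proposition~\ref{prop:limit} for the cylinders $\R\times A_i$, with $\Gamma^k(\eta)=\Gamma$. If some $a_i$ were larger than $\Phi(t_i^\infty)$, the proposition would fail for suitable subsets of the $A_i$. So $a_i=\Phi(t_i^\infty)$ for all $i$, and we are in the case of equality. The cylinders do not depend on the first coordinate, which forces $b_k\to0$. Thus the $A_i$ are close to concentric caps, and $\eps\to0$.

\medskip\noindent{\em b- There is little mass far outside the caps.}
We claim that, for each $i$,
\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_k\ \eps^{-1}\sigma\big(A_i\cap\{s>t_i+L\eps\}\big)=0 .
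\end{equation}
For $h>0$, put $\nu(h)=\sigma'(A_i(t_i+h))$ and $\mu_j(h)=1-\sigma'(A_j(t_j-h))$. We must bound $\int_{L\eps}^\infty\nu(h)\varphi_n(t_i+h)\,dh$, and we know that
\begin{equation}\label{missing}
\int_0^\infty\mu_j(h)\,\varphi_n(t_j-h)\,dh=\sigma(C_j\setminus A_j)\le\eps .
\end{equation}

By \eqref{P}, the affine hyperplane $\{(b_j)_{j\ne i};\ \sum_{j\ne i}\alpha_jb_j=\alpha_i\}$ meets $(0,1)^m$. Let $b$ be uniformly distributed on a small ball of this hyperplane. As $m\ge2$, each $b_j$ has a bounded density, supported in a compact subset of $(0,1)$.

The heights $s_i=t_i+h$ and $s_j=t_j-b_jh$ form a point of $H$. If $h\le c_0\sqrt n-T$, the corresponding slices are $\Gamma_s$-free. So whenever $(\omega_j)$ has Gram matrix $\Gamma_s$ and $\omega_i\in A_i(s_i)$, some other $\omega_j$ lies outside $A_j(s_j)$. The union bound and Lemma~\ref{lem:means} bound $\nu(h)$ in terms of $\sum_{j\ne i}\mu_j(b_jh)$. Choosing $b$ for which this sum is at most its mean, we get
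\begin{equation}\label{nu}
\nu(h)\le\beta(h)\,\min\big\{1,\ \Omega\big(\beta(h)+\tfrac1{n-1}\big)\big\},\qquad\beta(h)=\sum_{j\ne i}\E\,\mu_j(b_jh).
\end{equation}
Let $D$ be a large constant. We split the integral into three ranges.

\emph{The range $L\eps\le h\le D$.} On bounded intervals $\varphi_n$ is bounded below. So \eqref{missing} gives $\int_0^D\beta\le C_D\eps$, and also $\beta(h)\le C_D\eps/h\le C_D/L$. By \eqref{nu}, this range contributes at most
\[
C_D\,\Omega\big(C_D/L+\tfrac1{n-1}\big)\,\eps .
\]

\emph{The range $D\le h\le c_0\sqrt n-T$.} For large $D$ we have $|t_j-b_jh|\le\lambda(t_i+h)$ with a fixed $\lambda<1$. The formula for $\varphi_n$ gives
\[
\varphi_n(s)\le\exp\Big(-\frac{n-3}{2n}(1-\lambda^2)s^2\Big)\,\varphi_n(\lambda s).
\]
Hence $\varphi_n(t_i+h)\le e^{-c_1D^2}\varphi_n(t_j-b_jh)$, with $c_1>0$ independent of $D$. By \eqref{nu} and \eqref{missing}, this range contributes at most $Ce^{-c_1D^2}\eps$.

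\emph{The range $h\ge c_0\sqrt n-T$.} For large $n$ it contributes at most $\sigma(\ps xe\ge c_0/2)\le e^{-c_0^2n/8}=e^{-2cn}$. For the first statement of the theorem this is $o(\eps)$.

For the second statement we treat the whole set $E=A_i\cap\{s\ge t_i+D\}$ differently. Let $(x_j)$ be a uniformly rotated copy of $\Gamma^{(i)}$. Given $x_i\in E$ at height $s$, the height of $x_j$ has mean $\Gamma^{(i)}_{ij}s$ and variance at most $2$. By \eqref{negative} and Chebyshev's inequality, if $D$ is large, then with conditional probability at least $1/2$ we have $x_j\in C_j$ for all $j\ne i$. On that event, freeness forces $x_j\in C_j\setminus A_j$ for some $j$. Lemma~\ref{lem:means}, with a value of $r$ adapted to $\Gamma^{(i)}$, gives $\sigma(E)\le\Omega(\eps+1/n)\,\eps=o(\eps)$.

In both cases \eqref{tight} follows by letting $k$, then $L$, then $D$ tend to infinity.

\medskip\noindent{\em c- Magnification.}
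Let $\chi=\one_{(-\infty,0)}$ and $g_i^k(y)=\sigma'(A_i(t_i+\eps y))$. We may assume that $g_i^k$ converges weakly$^*$ in $L^\infty(\R)$ to some $g_i:\R\to[0,1]$. The function $g_i^k-\chi$ has a fixed sign on each half-line, and $\int|g_i^k-\chi|\,\varphi_n(t_i+\eps y)\,dy\le1$. Hence $g_i-\chi\in L^1(\R)$. Put $I_i=\int(g_i-\chi)\,dy$.

Split $\sigma(A_i)-\sigma(C_i)$ according to whether $y<-L$, $|y|\le L$ or $y>L$. Then \eqref{contra} and \eqref{tight} give
\begin{equation}\label{left}
0\le\lim_{L\to\infty}\limsup_k\ \eps^{-1}\sigma\big(\{s<t_i-L\eps\}\setminus A_i\big)\le\varphi(t_i^\infty)\,I_i .
\end{equation}
In particular $I_i\ge0$.

Define $G_i$ by $\Phi(G_i(y))=\int g_i(y+\eta)\,d\gamma_1(\eta)$. This is a continuous real function, which tends to $\pm\infty$ at $\mp\infty$. For $y\in H$, consider the sets
\begin{equation}\label{blow}
E_i^k=\big\{(\eta,\omega)\in\R\times\Sp^{n-2};\ \omega\in A_i\big(t_i+\eps(y_i+\eta)\big)\big\}.
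\end{equation}
Their measures tend to $\Phi(G_i(y_i))$. They satisfy the hypotheses of Proposition~\ref{prop:limit}, with $\Gamma^k(\eta)=\Gamma_{t+\eps(y+\eta)}$ when this matrix has been defined and $\Gamma^k(\eta)=\Gamma$ otherwise. Therefore
\begin{equation}\label{G}
\sum\alpha_iG_i(y_i)\le0\qquad\text{for all }y\in H .
\end{equation}

\medskip\noindent{\em d- Equality holds at some point in \eqref{G}.}
For $z\in\R$, the set $J_i(z)=\{G_i\ge z\}$ is closed, is bounded above and contains a half-line. Put
\[
q_i(z)=\int\big(\one_{J_i(z)}-\chi\big)\,dy,\qquad\bar q_i(z)=\max J_i(z)\ge q_i(z).
\]
Both functions are non-increasing. By Fubini's theorem, $\int q_i\,d\gamma_1=\int(\Phi(G_i)-\chi)\,dy=I_i$.

Let $\sum\alpha_iz_i>0$, and put $w=\sum_{j\ge2}\alpha_j\bar q_j(z_j)$. By \eqref{G}, the sets $\alpha_0J_0(z_0)$ and $-w-\alpha_1J_1(z_1)$ are disjoint. So the sum of their indicator functions is at most $1=\chi(y)+\chi(-y)$ almost everywhere. Integrating the difference gives
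\begin{equation}\label{BM}
\alpha_0q_0(z_0)+\alpha_1q_1(z_1)+\sum_{j\ge2}\alpha_j\bar q_j(z_j)\le0 .
\end{equation}

Let $Z$ be a centered Gaussian vector with covariance $\Gamma$. Then $Z\in H$ and each $Z_i$ is standard. A monotone function has countably many discontinuities, so \eqref{BM} also holds almost surely at $z=Z$. Take expectations and use $\bar q_j\ge q_j$ and $I_j\ge0$. We find that
\[
I_i=0\ \text{ for all }i,\qquad\sum\alpha_iq_i(Z_i)=0\ \text{ a.s.},
\]
and that $\bar q_j=q_j$ almost everywhere for $j\ge2$. Permuting the indices gives the last identity for all $j$.

Hence there is $z\in H$ such that the point $y$ with coordinates $y_i=\bar q_i(z_i)$ belongs to $H$. By continuity $G_i(y_i)=z_i$, so equality holds in \eqref{G} at this point. We also note that the limit in \eqref{left} is now known to be $0$.

\medskip\noindent{\em e- A better axis.}
Apply the equality case of Proposition~\ref{prop:limit} to the sets \eqref{blow}, for the point $y$ just found. We may assume that $b_k\to b$. Integrating over $\omega$ and passing to the limit,
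\[
g_i(y_i+\eta)=\Prob\big(b\eta+\sqrt{1-b^2}\,N<z_i\big)\quad\text{for almost every }\eta,
\]
where $N$ is a standard Gaussian variable. Since $g_i-\chi$ is integrable, $b>0$. Then $0=I_i=y_i+z_i/b$.

Put $v=v_k/b$, a bounded sequence of vectors of $e^\perp$, and return to the variable $y=(s-t_i)/\eps$. We have shown that, for every $L$ and every $i$, the symmetric difference between $A_i$ and
\[
\mathcal W=\{(y,\omega);\ y+\sqrt n\,\ps v\omega<0\}
\]
has $dy\otimes\sigma'$-measure $o(1)$ in the layer $|y|\le L$.

Let $e'=(e+\eps v)/|e+\eps v|$. In the same coordinates, the cap $C_i'=C(e',t_i)$ is given by
\[
y+\sqrt{n-s^2}\,\ps v\omega<t_i\,\frac{|e+\eps v|-1}\eps=O(\eps).
\]
The variable $\sqrt n\,\ps v\omega$ is bounded in $L^2(\sigma')$. So $C_i'$ is also $o(1)$-close to $\mathcal W$ in the layer, and
\[
\sigma\big((A_i\triangle C_i')\cap\{|y|\le L\}\big)=o(\eps).
\]

On $C_i\triangle C_i'$ we have $|y|\le\sqrt n\,|\ps v\omega|+O(\eps)$. By the $L^2$ bound, the part of this set outside the layer has measure at most $C\eps/L$. The part of $A_i\triangle C_i$ outside the layer is controlled by \eqref{tight} and \eqref{left}. Letting $k\to\infty$ and then $L\to\infty$, we conclude that
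\[
\sum_i\sigma(A_i\triangle C_i')=o(\eps).
\]
This contradicts the definition of $\eps$ as a minimum over all axes. \qed

\subsection{Proof of the main statements}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume \eqref{P}, and take $\Gamma$ from Lemma~\ref{lem:config}. Put $t_i=\Phi_n^{-1}\circ\sigma(A_i)$ for $i\ge1$ and $t_0=-\sum_{i\ge1}\alpha_it_i$. For large $n$ these numbers are bounded in terms of $\alpha$ and $\delta$. Let $A_0$ be a Borel subset of full measure of $\Sp^{n-1}\setminus(-\sum_{i\ge1}\alpha_iA_i)$. The sets $A_0,\dots,A_m$ are free of every configuration.

If $\sigma(A_0)<\Phi_n(t_0)$, then \eqref{main} holds strictly with error $0$. Otherwise Theorem~\ref{th:tech} gives $\sigma(A_0)\le\Phi_n(t_0)+e^{-cn}$. Since $\varphi_n$ is bounded below near $t_0$, we obtain \eqref{main} with error $e^{-cn/2}$ for large $n$. Under \eqref{A}, Lemma~\ref{lem:config} allows us to use the second statement of Theorem~\ref{th:tech}. It shows that if $\sigma(A_0)\ge\Phi_n(t_0)$, then all the sets are concentric caps $C(e,t_i)$ up to null sets. This gives the exact inequality and its equality cases.

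Suppose that \eqref{P} fails at $j$. A solution of $\sum\alpha_ix_i=0$ on the sphere must then have $x_l=-x_j$ for all $l\ne j$. If $j=0$, take open hemispheres with $A_2=-A_1$. If $j\ge1$, take the same open hemisphere for all the sets. In both cases the sum-set misses the sphere, and \eqref{main} fails for any error tending to $0$.

Suppose that \eqref{A} fails, so that $\alpha_j^2\ge\alpha_i^2+\Sigma^2$ with $\Sigma=\sum_{l\ne i,j}\alpha_l$. Let $t_i=0$, $t_j=\Sigma/\alpha_j$ and $t_l=-1$ otherwise, so that $t\in H$. Take $A_l=C(e,t_l)$ for $l\ne i$, and
\[
A_i=C(e,0)\cup B,\qquad B=\{x\in\Sp^{n-1};\ |x-e|\le n^{-1/2}\}.
\]
We check that $\sum\alpha_lx_l=0$ has no solution with $x_l\in A_l$. By comparing heights, a solution must have $x_i\in B$. Put $w=\sum_{l\ne i,j}\alpha_lx_l$. Then $|w|\le\Sigma$ and $\ps ew<-\Sigma/\sqrt n$, so $\ps{x_i}w<0$. This gives $\alpha_j^2=|\alpha_ix_i+w|^2<\alpha_i^2+\Sigma^2$, a contradiction.

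Thus $\sum_{l\ge1}\alpha_lA_l$ is disjoint from $-A_0$, while $\sum_{l\ge0}\alpha_l\Phi_n^{-1}\circ\sigma(A_l)>0$. So \eqref{main} with error $0$ fails for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid} and Corollary~\ref{cor:simplex}]
Let $\Gamma$ be the Gram matrix of the $u_i$, and assume that the sets are $\Gamma$-free. Put $\tau_i=\Phi_n^{-1}\circ\sigma(A_i)$ and $\bar\tau=\sum\alpha_i\tau_i/\sum\alpha_i$. If $\bar\tau>0$, apply Theorem~\ref{th:tech} with $t_i=\tau_i-\bar\tau$. It gives $\Phi_n(\tau_i)-\Phi_n(t_i)\le e^{-cn}$. Hence $\sum\alpha_i\tau_i\le e^{-cn/2}$ for large $n$.

If the off-diagonal entries of $\Gamma$ are negative, we can take $\Gamma^{(i)}=\Gamma$, and $\bar\tau>0$ is impossible. Concentric caps with $t\in H$ show that this is optimal. For the corollary, use the second statement of Theorem~\ref{th:tech} with $A_i=A$ and $t=0$.
\end{proof}

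\section{Further remarks}

\subsection{The Euclidean ball and Gauss space}

The image of the uniform measure on $\Sp^{n+1}$ under the projection onto $\R^n$ is the normalized volume $\mathrm v$ of the unit ball $\mathbb B^n$. Projections commute with Minkowski combinations. Applying Theorem~\ref{th:main} to inverse images gives a Brunn--Minkowski inequality inside the ball.

\begin{corollary}
Assume \eqref{A}, with $\alpha_0=1$, and let $n\ge n_0(\alpha,\delta)$. For Borel sets $A_i\subset\mathbb B^n$ with $\delta\le\mathrm v(A_i)\le1-\delta$,
\[
\Phi_{n+2}^{-1}\circ\mathrm v\Big(\mathbb B^n\cap\sum_{i=1}^m\alpha_iA_i\Big)\ge\sum_{i=1}^m\alpha_i\,\Phi_{n+2}^{-1}\circ\mathrm v(A_i).
\]
Equality holds for the intersections of the ball with parallel open half-spaces. Under \eqref{P} alone, the inequality holds with error $e^{-cn}$.
\end{corollary}

In the same way, the law of $\sqrt n\,(x_1,\dots,x_d)$ under $\sigma$ tends to $\gamma_d$ in total variation. So Theorem~\ref{th:main} implies Borell's inequality in $\R^d$ under \eqref{P}. The boundary cases, among them Ehrhard's case $\alpha_1+\alpha_2=1$, follow by taking compact sets and perturbing the coefficients.

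\subsection{What is not proved}

The exponential form of the error cannot be improved in general. If $\alpha_j^2>\alpha_i^2+\Sigma^2$ in the last example, the cap $B$ can be given a radius independent of $n$, and the error is then at least $e^{-Cn}$.

Some restriction on the measures is also needed. Take $\alpha_1=\alpha_2=1$, $A_2=\Sp^{n-1}$, and for $A_1$ a cap of small fixed radius. The sum meets the sphere in a thin band away from the equator, while the sum on the right-hand side of \eqref{main} is positive. It is natural to expect that Theorem~\ref{th:main} remains true for $\delta=e^{-cn}$. Our compactness argument does not reach that range, and it gives no explicit value for $n_0$. In particular, we do not know whether Corollary~\ref{cor:simplex} holds for triples on $\Sp^2$.

Finally, \eqref{Q} uses the fact that the vectors $u_i$ satisfy exactly one linear relation. Configurations with several relations lead back to the Gaussian Brascamp--Lieb problem of \cite[Section 4.2]{BH}, which is not treated here.

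\end{document}
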